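# Sharp bound on the dispersion force between two bodies of arbitrary shape

Claude

*Autonomous unpublished manuscript*

*Abstract* – The equilibrium Casimir force is considered for two passive bodies of arbitrary shape separated by a vacuum layer of width $d$. We prove that the magnitude of the force vector, with all multiple reflections included, does not exceed the spectral pressure of ideal mirrors weighted with the reflection cross-sections of the separate bodies. For periodic structures of any profile, the force per unit area therefore never exceeds the ideal-mirror pressure, at any temperature. For finite nonmagnetic bodies whose projections each fit in a convex figure of area $A$ and perimeter $L$, we obtain at zero temperature $|\mathbf F|\le \pi^2\hbar c\,(A+0.524\,Ld+1.592\,d^2)/(240d^4)$. The coefficient of $A$ cannot be lowered. The multiple-reflection series for this force converges absolutely at any permittivity, with an explicit remainder.

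## 1. Introduction

Dispersion forces are known in closed form for ideal mirrors [1] and plane-layered media [2]. For two bodies of arbitrary shape, Davidovich [3] recently proposed finding the force from Lippmann–Schwinger integral equations (LSIEs) with the vacuum Green's function (GF). The iteration in [3] is carried to the first approximation, intended for permittivities close to unity, and its error is not estimated. Exact determinant formulas for arbitrary bodies are also available [4–8], and they agree with the Maxwell stress tensor (MST) [7]. They do not by themselves say how large the force can be.

That question has been answered for mirrors that do not mix transverse modes. Passivity limits the force to its ideal value in one dimension [9] and for plane multilayers [10,11]. In the latter case the zero-temperature pressure lies between $-7P_0/8$ and $P_0=\pi^2\hbar c/(240d^4)$ [11]. The recent bounds [14,15] also concern plane reflectors. Shape-independent limits have been obtained for the force and torque on a dipolar particle near a structured body, with multiple scattering between the two neglected [12,13]. We know of no sharp bound for two extended diffracting bodies. Diffraction changes the problem substantially: it produces lateral forces and can make metal bodies repel [16].

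In this paper we obtain such a bound. The one-body LSIEs define reflection operators, which are contractions by Poynting's theorem. This is the operator form of the argument in [9]; the related spectral property of dielectric bodies appears in [4]. The plane-mirror proofs then compare the force with the ideal one mode by mode, which is impossible when modes are mixed. The new step is to bound each reflection order by the decrease of a single positive quantity, so that the series telescopes. The main result is inequality (15). Its consequences are (16) for periodic structures and (25), (26) for finite bodies.

## 2. Problem statement and reflection operators

Let two bodies occupy compact sets $V_1\subset\{z<0\}$ and $V_2\subset\{z>d\}$ in vacuum, in equilibrium at temperature $T$. They need not be smooth or connected. The explicit bounds below are continuous in $d$, so in them $d$ may be taken as the full width of the empty layer. We write $\mathbf r=(\mathbf x,z)$, take the time dependence $\exp(\xi t)$ corresponding to an imaginary frequency, and put $q=\xi/c>0$. With the magnetic field multiplied by the vacuum impedance, Maxwell's equations for $\Psi=(\mathbf E,\mathbf H)$ are

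$$(q+M)\Psi=-J,\qquad M\Psi=(-\nabla\times\mathbf H,\ \nabla\times\mathbf E),\qquad J=q\chi\Psi. \tag{1}$$

The operator $M$ is skew-adjoint in $L^2$, and $\Gamma=(q+M)^{-1}$ is the vacuum GF.

The susceptibility $\chi_j(q)$ of body $j$ is a bounded operator on fields in $V_j$. We assume that the Hermitian part of $1+\chi_j$ is bounded below by a positive number, as it is for passive media. The bodies may be inhomogeneous, anisotropic, magnetic, nonreciprocal or spatially dispersive. We call a body *dielectric* if $\chi_j$ involves only the electric field and is self-adjoint and nonnegative. This includes metals in the Drude and plasma models.

Under this assumption $q(1+\chi_j)+M$ has a bounded inverse. The one-body LSIE $\Psi=\Psi_0-q\Gamma\chi_j\Psi$ is therefore uniquely solvable, and the induced current is $J=\hat T_j\Psi_0$, where

$$\hat T_j=q\chi_j-q^2\chi_j\,[q(1+\chi_j)+M]^{-1}\chi_j. \tag{2}$$

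We use the established expression for the interaction free energy,

$$\mathcal F=k_BT\sum_{m\ge0}{}'\,\ln\det\left(1-\hat T_1\Gamma\hat T_2\Gamma\right)\Big|_{q=q_m},\qquad q_m=\frac{2\pi mk_BT}{\hbar c}. \tag{3}$$

The force $\mathbf F$ on the second body is minus the gradient of (3) with respect to its position. Formula (3) is given in [4], is derived from the MST in [7], and holds for nonreciprocal bodies [8]. The term $m=0$ has weight $1/2$ and is understood as the limit $q\to+0$. At $T=0$, the sum $k_BT\sum'$ becomes $(\hbar c/2\pi)\int_0^\infty dq$.

We now pass to plane waves. Let $\alpha=(\mathbf k,p)$ denote a transverse wave vector and a polarization, and put

$$\int d\mu(\alpha)=\sum_p\int\frac{d^2k}{(2\pi)^2},\qquad \kappa=\sqrt{q^2+k^2},\qquad \hat{\mathbf k}=\mathbf k/k,\qquad \mathbf t=\hat{\mathbf z}\times\hat{\mathbf k}.$$

The vacuum solutions of (1) are

$$\psi^\pm_{\rm TE}=\frac{(q\mathbf t,\ \mp\kappa\hat{\mathbf k}-ik\hat{\mathbf z})}{\sqrt{2q\kappa}}\,e^{i\mathbf{kx}\mp\kappa z},\qquad
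\psi^\pm_{\rm TM}=\frac{(\kappa\hat{\mathbf k}\pm ik\hat{\mathbf z},\ \pm q\mathbf t)}{\sqrt{2q\kappa}}\,e^{i\mathbf{kx}\mp\kappa z}. \tag{4}$$

For two fields in the half-space $z<0$, integration by parts gives

$$\langle\Psi,M\Psi'\rangle+\langle M\Psi,\Psi'\rangle=\int_{z=0}\hat{\mathbf z}\cdot(\mathbf E^*\times\mathbf H'+\mathbf E'\times\mathbf H^*)\,d^2x. \tag{5}$$

Suppose the tangential components of $\Psi$ at $z=0$ are those of $\int(a^+\psi^++a^-\psi^-)d\mu$, and similarly for $\Psi'$. By (4), the right side of (5) is then $\langle a^+,a'^+\rangle-\langle a^-,a'^-\rangle$, with scalar products in $L^2(\mu)$.

Let the wave $Ba^-=\int a^-\psi^-d\mu$ fall on the first body. In $z<0$ it has the norm $\|Ba^-\|^2=\|a^-\|^2/(2q)$. Above the body, the scattered field $-\Gamma J$ equals $\int a^+\psi^+d\mu$, and we define the reflection operator by $a^+=R_1a^-$. Applying (5) to the total field, we get

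$$\|a^+\|^2-\|a^-\|^2=-2q\,\mathrm{Re}\langle\Psi,(1+\chi_1)\Psi\rangle\le0 .$$

The operator $R_2$ is defined in the same way at the plane $z=d$. Thus

$$\|R_1\|\le1,\qquad\|R_2\|\le1. \tag{6}$$

To express $R_1$ through (2), let $S$ change the sign of $\mathbf H$. The field $S\psi^-$ satisfies $(q-M)S\psi^-=0$ and has the same tangential components at $z=0$ as $\psi^+$. Substituting $\Psi=SBa$ and $\Psi'=-\Gamma J$ in (5) gives $\langle a,a^+\rangle=-\langle SBa,J\rangle$. Hence

$$R_1=-B^\dagger S\hat T_1B,\qquad R_1(\alpha,\beta)=-\langle S\psi^-_\alpha,\hat T_1\psi^-_\beta\rangle. \tag{7}$$

Introduce the reflection cross-sections and their mean:

$$\sigma_j^{\rm in}(\alpha)=\int|R_j(\beta,\alpha)|^2d\mu(\beta),\qquad
\sigma_j^{\rm out}(\alpha)=\int|R_j(\alpha,\beta)|^2d\mu(\beta),\qquad
\sigma=\frac14\sum_{j=1}^2\left(\sigma_j^{\rm in}+\sigma_j^{\rm out}\right). \tag{8}$$

They have the dimension of area, and each $\sigma_j$ involves only one body. By (7), they do not exceed $\|\hat T_j\|^2|V_j|\kappa/(2q^2)$.

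Let $U$ be multiplication by $u=e^{-\kappa d}$, so that $\|U\|=e^{-qd}<1$. The last estimate shows that $U^\gamma R_j$ and $R_jU^\gamma$ are Hilbert–Schmidt operators for every $\gamma>0$. The GF from $V_1$ to $V_2$ factors as $B_2UB^\dagger S$, where $B_2$ is the analogue of $B$ for the second body, and similarly in the opposite direction. Cyclic permutation therefore puts the logarithm in (3) into the usual scattering form [5]:

$$\ln\det(1-R_1UR_2U)=-\sum_{n\ge1}\frac1n\,\mathrm{Tr}\,(R_1UR_2U)^n. \tag{9}$$

## 3. Determination of the bound on the force

Displace the second body by $\tau\mathbf e$, where $\mathbf e$ is any unit vector. The propagation operators in the two directions become $Ue^{-\tau\lambda_1}$ and $Ue^{-\tau\lambda_2}$, where

$$\lambda_{1,2}=\kappa e_z\mp i\,\mathbf k\cdot\mathbf e,\qquad|\lambda_j|\le\kappa .$$

For small $\tau$ the round-trip operator is analytic in the trace norm and has operator norm less than one. We may therefore differentiate (9) term by term:

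$$\mathbf e\cdot\mathbf F=-k_BT\sum_m{}'\sum_{n\ge1}f_n(q_m),\qquad f_n=\sum_{j=1}^2\mathrm{Tr}\left[(R_jUR_{j+1}U)^n\lambda_j\right]. \tag{10}$$

Body indices are taken modulo 2. Denote a chain of $n$ alternating reflections by

$$W_n^j=R_jUR_{j+1}U\cdots UR_{j+n-1},\qquad W_1^j=R_j .$$

Each closed path in (10) can be cut into two chains of equal length, since $(R_jUR_{j+1}U)^n=W_n^jUW_n^{j+n}U$. The Cauchy–Schwarz inequality for the Hilbert–Schmidt norm $\|\cdot\|_2$ gives

$$\left|\mathrm{Tr}\left[W_n^jUW_n^{j+n}U\lambda_j\right]\right|\le\frac12\left\|(\kappa U)^{1/2}W_n^jU^{1/2}\right\|_2^2+\frac12\left\|U^{1/2}W_n^{j+n}(\kappa U)^{1/2}\right\|_2^2 .$$

When $j$ runs over both bodies, so does $j+n$. Writing the norms through kernels, we obtain

$$|f_n|\le\frac12\sum_j\iint(\kappa_\alpha+\kappa_\beta)\,u_\alpha u_\beta\,|W_n^j(\alpha,\beta)|^2\,d\mu(\alpha)\,d\mu(\beta). \tag{11}$$

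Now introduce the force per mode of ideal mirrors, $g$, and an auxiliary function $y$:

$$g(\kappa)=\frac{2\kappa}{e^{2\kappa d}-1},\qquad y(\kappa)=\frac{u}{1-u^2}=\frac1{2\sinh\kappa d}.$$

Expanding the products verifies the identity

$$\tfrac12g_\alpha(1-u_\beta^2)+\tfrac12g_\beta(1-u_\alpha^2)-(\kappa_\alpha+\kappa_\beta)u_\alpha u_\beta
=(1-u_\alpha^2)(1-u_\beta^2)(y_\alpha-y_\beta)(\kappa_\alpha y_\alpha-\kappa_\beta y_\beta). \tag{12}$$

Both $y$ and $\kappa y$ decrease with $\kappa$, so the right side is nonnegative. Using this in (11), we have

$$|f_n|\le\frac14\sum_j\left(\|g^{1/2}W_n^j\|_2^2-\|g^{1/2}W_n^jU\|_2^2+\|W_n^jg^{1/2}\|_2^2-\|UW_n^jg^{1/2}\|_2^2\right).$$

All these norms are finite by Section 2. A chain can be lengthened at either end: $W_{n+1}^j=W_n^jUR_{j+n}$ and $W_{n+1}^{j-1}=R_{j-1}UW_n^j$. By (6),

$$\|g^{1/2}W_n^jU\|_2\ge\|g^{1/2}W_{n+1}^j\|_2,\qquad\|UW_n^jg^{1/2}\|_2\ge\|W_{n+1}^{j-1}g^{1/2}\|_2 .$$

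Consequently

$$|f_n|\le C_n-C_{n+1},\qquad C_n=\frac14\sum_j\left(\|g^{1/2}W_n^j\|_2^2+\|W_n^jg^{1/2}\|_2^2\right)\ge0. \tag{13}$$

The sum over $n$ telescopes. For every $N\ge0$,

$$\sum_{n>N}|f_n|\le C_{N+1},\qquad C_1=\int g\,\sigma\,d\mu. \tag{14}$$

Taking $N=0$ and directing $\mathbf e$ along the force, we arrive at the main result. *For any two bodies satisfying the assumptions of Section 2, at any temperature,*

$$\boxed{\ |\mathbf F|\le k_BT\sum_m{}'\sum_p\int\frac{d^2k}{(2\pi)^2}\ \frac{2\kappa}{e^{2\kappa d}-1}\ \sigma(\mathbf k,p;q_m).\ } \tag{15}$$

Consider next two structures of finite thickness that are periodic in $\mathbf x$ with a common lattice. Their free energy per unit area is obtained by integrating (9) over the Brillouin zone with the measure $d^2k/(2\pi)^2$ [17]. At a fixed Bloch vector, (5) holds on one cell because the side contributions cancel. Hence (6) and (10)–(14) hold, with $\mu$ now the counting measure on diffraction orders and polarizations.

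In this case the quantities (8) are squared norms of rows and columns of a contraction, so $\sigma\le1$. The sum over orders and the integral over the zone together cover the whole $\mathbf k$-plane. Since $\int d\mu=\pi^{-1}\int_q^\infty\kappa\,d\kappa$ on functions of $\kappa$, the force $\mathbf P$ per unit area satisfies

$$|\mathbf P|\le\frac{k_BT}{\pi}\sum_m{}'\int_{q_m}^\infty\kappa\,g(\kappa)\,d\kappa,\qquad\text{and at }T=0,\quad|\mathbf P|\le\frac{\pi^2\hbar c}{240d^4}. \tag{16}$$

The right side is exactly the pressure between ideal mirrors. For $R_1=R_2=-1$ and $\mathbf e=\hat{\mathbf z}$, every inequality above is an equality. Thus *no such pair of passive gratings, photonic crystals or metamaterials produces a force per unit area, normal or lateral, greater than that of ideal mirrors across the same gap.* The period is arbitrary, and no effective-medium description is used.

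It is essential that all reflection orders are summed. Suppose $R_1=R_2$ interchanges two modes $\alpha$ and $\beta$. Then $f_1=2(\kappa_\alpha+\kappa_\beta)u_\alpha u_\beta$, whereas ideal mirrors give $2\kappa_\alpha u_\alpha^2+2\kappa_\beta u_\beta^2$. As $\kappa_\alpha\to0$, the ratio tends to $e^{\kappa_\beta d}>1$. A single order can therefore exceed its ideal value, and the excess is compensated only by higher orders.

## 4. Excitation of dielectric bodies by plane waves and cross-sections

To use (15) without solving any LSIE, we need a geometric bound on $\sigma$. Let the first body be dielectric. The electric block of $q\Gamma$ is $K=(1+q^{-2}\nabla\times\nabla\times)^{-1}$, and

$$\hat T_1=q\chi_1^{1/2}\left(1+\chi_1^{1/2}K\chi_1^{1/2}\right)^{-1}\chi_1^{1/2}\ge0,$$

as in [4]. By (6) and (7), $R_1$ is self-adjoint and $0\le-R_1\le1$, so $R_1^2\le-R_1$. The kernels of both operators are continuous for nonzero wave vectors. The inequality therefore holds on their diagonals:

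$$\sigma_1^{\rm in}(\alpha)=\sigma_1^{\rm out}(\alpha)\le-R_1(\alpha,\alpha)=q\langle\mathbf E_\alpha,\mathbf p\rangle. \tag{17}$$

Here $\mathbf E_\alpha$ is the electric part of $\psi_\alpha^-$, $\mathbf p=\chi_1\mathbf E$ is the induced polarization, and $\mathbf E=\mathbf E_\alpha-K\mathbf p$.

We have $\langle\mathbf E_\alpha,\mathbf p\rangle=\langle\mathbf E,\chi_1\mathbf E\rangle+\langle\mathbf p,K\mathbf p\rangle\ge\langle\mathbf p,K\mathbf p\rangle$. This energy relation also underlies the limits in [12]. Let $\mathbf v$ be any field that equals $\mathbf E_\alpha$ on $V_1$ and has finite energy

$$Q(\mathbf v)=\|K^{-1/2}\mathbf v\|^2=\|\mathbf v\|^2+q^{-2}\|\nabla\times\mathbf v\|^2 .$$

Then $\langle\mathbf E_\alpha,\mathbf p\rangle=\langle\mathbf v,\mathbf p\rangle\le Q(\mathbf v)^{1/2}\langle\mathbf p,K\mathbf p\rangle^{1/2}$. The two inequalities together give

$$\langle\mathbf E_\alpha,\mathbf p\rangle\le Q(\mathbf v), \tag{18}$$

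in which the material no longer appears.

Take a real function $\varphi\in H^1(\mathbb R^3)$ equal to $e^{\kappa z}$ on $V_1$, and put $w=\varphi e^{i\mathbf{kx}}$. The fields

$$\mathbf v_{\rm TE}=q\,\mathbf t\,w,\qquad\mathbf v_{\rm TM}=(q^2\hat{\mathbf k}\,w-ik\nabla w)/\kappa$$

equal $\sqrt{2q\kappa}\,\mathbf E_\alpha$ almost everywhere on $V_1$. For the first of them, $Q=q^2\|w\|^2+\|\nabla w\times\mathbf t\|^2\le q^2\|w\|^2+\|\nabla w\|^2$.

For the second we use $\mathrm{Re}\langle w,-i\hat{\mathbf k}\cdot\nabla w\rangle=k\|w\|^2$ and $\|\hat{\mathbf k}\cdot\nabla w\|^2\ge k^2\|w\|^2$. These give

$$\kappa^2Q=(q^4+2q^2k^2)\|w\|^2+k^2\|\nabla w\|^2+q^2\|\nabla w\times\hat{\mathbf k}\|^2\le\kappa^2\left(q^2\|w\|^2+\|\nabla w\|^2\right).$$

Since $\|\nabla w\|^2=k^2\|\varphi\|^2+\|\nabla\varphi\|^2$, relations (17) and (18) yield, for both polarizations,

$$\sigma_1^{\rm in}=\sigma_1^{\rm out}\le\frac1{2\kappa}\int\left(\kappa^2\varphi^2+|\nabla\varphi|^2\right)d^3r. \tag{19}$$

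The frequency enters only through $\kappa$, so this estimate survives the static limit.

Suppose the projection of the body on the plane $z=0$ lies in a convex figure of area $A$ and perimeter $L$. Let $\rho(\mathbf x)$ be the distance to this figure, and take $\varphi=\exp(-\kappa|z|-\sqrt2\kappa\rho)$. The level curve at distance $\rho$ has length $L+2\pi\rho$, so the right side of (19) equals

$$s(\kappa)=A+2\int_0^\infty e^{-2\sqrt2\kappa\rho}(L+2\pi\rho)\,d\rho=A+\frac{L}{\sqrt2\,\kappa}+\frac{\pi}{2\kappa^2}. \tag{20}$$

Curvature can also be taken into account. If the body lies below a Lipschitz surface $z=-h(\mathbf x)$, take $\varphi=\exp(-\kappa h-\kappa|z+h|)$. The right side of (19) becomes

$$s(\kappa)=\int e^{-2\kappa h}\left(1+|\nabla h|^2\right)d^2x. \tag{21}$$

A body contained in a ball of radius $r_0$ below the plane $z=0$ lies under the paraboloid $h=|\mathbf x|^2/(2r_0)$. In that case $s=\pi r_0/\kappa+\pi/\kappa^2$.

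## 5. Force between finite bodies and convergence of the series

Let $s(\kappa)$ bound all four cross-sections in (8). We first estimate the quantities $C_n$ that control the remainder in (14).

Write $\Lambda_i(X)$ for the eigenvalues of a positive compact operator $X$ in decreasing order. Horn's inequality for the singular values of a product [18], applied to $g^{1/2}W_n^j=(g^{1/2}R_j)(UR_{j+1})\cdots(UR_{j+n-1})$, gives

$$\|g^{1/2}W_n^j\|_2^2\le\sum_i\Lambda_i(R_j^\dagger gR_j)\prod_{l=1}^{n-1}\Lambda_i(R_{j+l}^\dagger U^2R_{j+l}). \tag{22}$$

Let $\phi$ be either $g$ or $u^2$. Let $\phi^\downarrow(t)$, $t>0$, be its decreasing rearrangement with respect to the measure $s\,d\mu$. For orthonormal vectors $e_1,\dots,e_I$, the function $D(\alpha)=\sum_i|(R_je_i)(\alpha)|^2$ satisfies $D\le s$ by Bessel's inequality, and $\int D\,d\mu\le I$ by (6). Choosing the $e_i$ to be eigenvectors, we find

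$$\sum_{i\le I}\Lambda_i(R_j^\dagger\phi R_j)=\int\phi D\,d\mu\le\int_0^I\phi^\downarrow dt .$$

The integral of $\phi^\downarrow$ is concave in its upper limit. Hence the step function $\Lambda(t)=\Lambda_{\lceil t\rceil}$ obeys $\int_0^t\Lambda\le\int_0^t\phi^\downarrow$ for all $t>0$. By Hardy's lemma [19], this implies $\int\Lambda\theta\le\int\phi^\downarrow\theta$ for every nonnegative nonincreasing $\theta$.

We can therefore replace the factors in (22), one at a time, by the corresponding rearrangements. Since $g$ and $u^2$ both decrease with $\kappa$, the product of their rearrangements is the rearrangement of their product. The same argument applies to the adjoint chains, and we obtain

$$C_n\le\int g\,u^{2n-2}s\,d\mu. \tag{23}$$

Let $\mathbf F_N$ be the force (10) truncated after $N$ round trips, with $\mathbf F_0=0$. From (14) and (23),

$$|\mathbf F-\mathbf F_N|\le\frac{k_BT}{\pi}\sum_m{}'\int_{q_m}^\infty\kappa\,g(\kappa)\,e^{-2N\kappa d}s(\kappa)\,d\kappa. \tag{24}$$

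For periodic structures, (24) holds per unit area with $s=1$.

For finite dielectric bodies at $T>0$, the choice (20) alone would make the term $m=0$ diverge logarithmically at $\kappa=0$. To avoid this, use also $\varphi=\eta(\mathbf r)e^{-\kappa|z|}$ in (19), with a fixed smooth compactly supported $\eta$ equal to one on the body. This gives a bound of order $1/\kappa$ as $\kappa\to0$. With the smaller of the two bounds, (24) is finite and tends to zero as $N\to\infty$.

At $T=0$ the right side of (24) is $(\hbar c/\pi^2)\sum_{n>N}\int_0^\infty\kappa^3e^{-2n\kappa d}s\,d\kappa$. Substituting (20), we find that *for any two dielectric bodies whose projections each fit in a convex figure of area $A$ and perimeter $L$,*

$$|\mathbf F-\mathbf F_N|\le\frac{\hbar c}{8\pi^2}\sum_{n>N}\left[\frac{3A}{(nd)^4}+\frac{\sqrt2\,L}{(nd)^3}+\frac{\pi}{(nd)^2}\right]. \tag{25}$$

In particular, for $N=0$,

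$$\boxed{\ |\mathbf F|\le\frac{\pi^2\hbar c}{240\,d^4}\left(A+\frac{30\sqrt2\,\zeta(3)}{\pi^4}\,Ld+\frac5\pi\,d^2\right).\ } \tag{26}$$

If the two bodies have different figures, (15) allows $A$ and $L$ in (26) to be their arithmetic means. After one round trip, the area term of the remainder is the fraction $1-90/\pi^4<0.077$ of the ideal force $P_0A$. After two it is less than $0.019$ of that force.

For dielectric bodies contained in two balls of radius $r_0$ with gap $d$, formula (21) gives in the same way

$$|\mathbf F|\le\hbar c\left(\frac{\zeta(3)\,r_0}{4\pi d^3}+\frac{\pi}{24\,d^2}\right). \tag{27}$$

This holds at every separation. Its leading term has the same dependence on $r_0$ and $d$ as the proximity-force value $\pi^3\hbar c\,r_0/(720d^3)$ for ideal spheres, and is larger by the factor $180\zeta(3)/\pi^4\approx2.22$.

It remains to show that the coefficient of $A$ in (26) is the best possible for finite bodies. Take a square plate of side $b$, centered on the $z$-axis and occupying $-2\delta\le z\le-\delta$, with $\chi=\omega_p^2/\xi^2$. Let the second body be its mirror image in the plane $z=d/2$. Then $R_1=R_2$, and the chains $W_n$ are self-adjoint. For $\mathbf e=\hat{\mathbf z}$, Parseval's identity gives

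$$f_n=2\|U^{1/2}W_n(\kappa U)^{1/2}\|_2^2=2\sum_p\int\|U^{1/2}W_na_{\mathbf x,p}\|^2d^2x,\qquad a_{\mathbf x,p}(\mathbf k,p')=\delta_{pp'}\sqrt{\kappa u}\,e^{-i\mathbf{kx}} .$$

Put $\mathbf x=b\mathbf x'$, with $\mathbf x'$ inside the centered unit square, and move the origin to $\mathbf x$. As $b\to\infty$, the susceptibility converges strongly to that of an infinite slab. The inverses in (2) are uniformly bounded, so $\hat T_j$, $R_j$ and $W_n$ also converge strongly.

All the integrands are nonnegative. By Fatou's lemma in $\mathbf x'$, $n$ and $q$, the lower limit of $|\mathbf F|/b^2$ is at least the Lifshitz pressure between the two slabs. This pressure tends to $\pi^2\hbar c/[240(d+2\delta)^4]$ as $\omega_p\to\infty$, and $\delta$ is arbitrary. No smaller coefficient of $A$ is therefore possible, whatever the coefficients of the other two terms.

## 6. Conclusions

The ideal-mirror limit on the dispersion force, previously established for specular reflection [9–11], has been proved for diffracting bodies of arbitrary shape and for the whole force vector. Inequalities (15) and (16) hold for general passive media at any temperature. For dielectric bodies, (25)–(27) contain only geometric quantities. In contrast to the first approximation of [3], they require no smallness of $\varepsilon-1$, and the error of the reflection series is known before any computation.

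The results assume thermal equilibrium and a plane vacuum layer between the bodies, so interlocking bodies are not covered. Sharpness is proved for attraction and, in (26), for the area term only. For repulsion, plane mirrors obey the stronger limit $7P_0/8$ [11], attained in Boyer's configuration [20]. We have not determined whether diffracting structures can exceed that value; by (16), they cannot exceed $P_0$.
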